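\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Meas}{\mathsf{Measuring}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sub}{\subseteq}
\newcommand{\elsub}{\preccurlyeq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Lim}{Lim}

\title[Measuring many closed sets]{Measuring many closed sets with arbitrary continuum}
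\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
$\Meas_\lambda$ is the form of J.~Moore's measuring principle in which one club has to measure $\lambda$ many closed subsets of each countable ordinal. Assuming $\CH$, we show that for every $\kappa\geq\aleph_2$ with $\kappa^{\aleph_0}=\kappa$ there is a proper $\aleph_2$--c.c.\ poset forcing $\Meas_{\aleph_1}$ and $2^{\aleph_0}=\kappa$. We also prove in $\ZFC$ that $\Meas_{\aleph_2}$ is false, so that Strong Measuring implies $2^{\aleph_0}\leq\aleph_2$. The two theorems determine all possibilities for $\lambda$, $2^{\aleph_0}$ and $2^{\aleph_1}$ in models of $\Meas_\lambda+\neg\CH$.
\end{abstract}

\maketitle

\section{Introduction}

Many consequences of the Proper Forcing Axiom have no visible connection with cardinal arithmetic and are nevertheless hard to obtain together with $2^{\aleph_0}>\aleph_2$. Moore's measuring principle (see \cite{EMM}) has been a test case for this difficulty. Here we determine how much measuring is consistent, and which values of the continuum above $\aleph_1$ it allows.

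Given sets of ordinals $X$, $Y$ and a limit ordinal $\delta$, write $X\sub_\delta Y$ if $(X\cap\delta)\setminus Y$ is bounded in $\delta$. For a club $C\sub\omega_1$, let $\Lim(C)$ be the club of its limit points.

\begin{definition}[see \cite{FNR}, \cite{AK}]
A club $C\sub\omega_1$ \emph{measures} $c\sub\delta$ \emph{at $\delta$} if $C\sub_\delta c$ or $C\sub_\delta\delta\setminus c$. For a cardinal $\lambda$, $\Meas_\lambda$ is the following statement: if, for each $\delta<\omega_1$, $\mathcal C_\delta$ is a family of at most $\lambda$ closed subsets of $\delta$, then there is a club $C\sub\omega_1$ which measures all members of $\mathcal C_\delta$ at $\delta$, for every $\delta\in\Lim(C)$.
\end{definition}

Moore's principle, $\Meas$, is $\Meas_1$. \emph{Strong Measuring} \cite{AK} is the corresponding statement for families $\mathcal C_\delta$ of size less than $2^{\aleph_0}$.

The main theorem of Asper\'o and Mota \cite{AM} states that if $\CH$ holds and $2^{<\kappa}=\kappa^{\aleph_1}=\kappa$, then a proper $\aleph_2$--c.c.\ poset forces $\Meas$ and $2^{\aleph_0}=\kappa$. The journal version was retracted because of an error in the limit case of the proof of properness \cite{Ret}. The consistency of $\Meas$ with a large continuum has since been asserted in preprints of Golshani and Shelah \cite{GS} and of Asper\'o and Golshani \cite{AG}. The construction in \cite{AG} starts from $\GCH$, makes $2^{\aleph_0}=2^{\aleph_1}$ a given regular cardinal, and is also designed to force the Proper Forcing Axiom for posets of size $\aleph_1$ and a form of generic absoluteness. Our proofs do not depend on any of these papers. At the other end of the range, $\Meas$ is shown in \cite{FNR} to be consistent with $\CH$.

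As for the stronger principles, Asper\'o and Krueger \cite{AK} proved that $\Meas_{\aleph_1}$ follows from the Bounded Proper Forcing Axiom and does not follow from $\Meas$. The known upper bounds were that $\Meas_{\mathfrak s}$ and $\Meas_{\mathfrak b}$ are false (\cite{FNR}, \cite{AK}). In particular, $\Meas_{\aleph_1}$ refutes $\CH$.

We prove two theorems.

\begin{theorem}\label{main}
$(\CH)$ Let $\kappa\geq\aleph_2$ be a cardinal with $\kappa^{\aleph_0}=\kappa$, and let $\mu=\kappa^{\aleph_1}$. Then some proper poset $\cP$ with the $\aleph_2$--chain condition forces:
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\mu$;
\item $\Meas_{\aleph_1}$;
\item $\MA_{\aleph_1}$, provided that $\mu=\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{zfc}
$(\ZFC)$ $\Meas_{\aleph_2}$ is false. Hence Strong Measuring implies $2^{\aleph_0}\leq\aleph_2$.
\end{theorem}

The hypothesis $\kappa^{\aleph_0}=\kappa$ is clearly necessary in Theorem \ref{main}, as is the proviso in (3), and by Theorem \ref{zfc} the index in (2) is optimal. Theorem \ref{zfc} also refutes the consistency of Strong Measuring with an arbitrarily large continuum, which was announced in a footnote to the introduction of \cite{AK}. Together the theorems give a complete answer to our question.

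\begin{corollary}\label{range}
$(\GCH)$ Let $\lambda\geq1$ and $\aleph_2\leq\kappa\leq\mu$ be cardinals. The following are equivalent.
\begin{enumerate}
\item Some cofinality--preserving forcing extension satisfies $\Meas_\lambda$, $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\mu$.
\item $\lambda\leq\aleph_1$, $\operatorname{cf}(\kappa)>\omega$ and $\operatorname{cf}(\mu)>\omega_1$.
\end{enumerate}
\end{corollary}

For example, $\Meas_{\aleph_1}$ is consistent with $2^{\aleph_0}=\aleph_{\omega_1}$, and Strong Measuring is consistent with $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$. We do not obtain the forcing axiom of \cite{AG}, and we leave open whether $\MA_{\aleph_1}$ can be strengthened to $\MA$ in Theorem \ref{main} for suitable $\kappa>\aleph_2$.

Like the poset in \cite{AM}, $\cP$ is a finite support iteration with symmetric systems as side conditions. However, it has length $\omega_2$, whatever $\kappa$ is. The first stage makes the continuum large, and the club added at each successor stage $\alpha+1$ measures \emph{all} closed sets added before stage $\alpha$. The choice between entering a closed set and avoiding it is made by a maximal filter of open sets. Any finitely many of these choices are therefore compatible, and the number of reals does not affect the chain condition. The advantage of length $\omega_2$ is that two structures of the same height which share a stage also share all their earlier stages. This is what makes the limit case of the proof of properness work.

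Several ingredients come from earlier work. Symmetric systems go back to Todor\v{c}evi\'c \cite{T}, and their use in iterations to \cite{AM1}. Maximal families of relatively stationary open sets are used to measure many sets at once in \cite[Section 3]{AK}, which builds on Moore's set mapping reflection \cite{MRP}. Our way of counting reals adapts the proof that forcing with symmetric systems preserves $\CH$ (see the introduction of \cite{FNR}). Running a short iteration over a model with large continuum is a familiar device in c.c.c.\ forcing.

Section \ref{construction} contains the facts we need about symmetric systems and the definition of a sequence $\langle\cP_\alpha:\alpha\leq\omega_2\rangle$. In Section \ref{verification} we show that its last member witnesses Theorem \ref{main}. In Section \ref{bound} we prove Theorem \ref{zfc}, by an argument independent of the preceding sections, and deduce Corollary \ref{range}.

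Our notation is standard (see \cite{K}), and $q\leq p$ means that $q$ is stronger than $p$. If $N\cap\omega_1$ is an ordinal, we call it the \emph{height} of $N$ and denote it by $\delta_N$. For a collection $\cN$ of such sets, $\hgt(\cN)=\{\delta_N:N\in\cN\}$. Ordinals carry the order topology.

\section{Proving Theorem \ref{main}: The forcing}\label{construction}

In this section and the next we assume $\CH$ and fix $\kappa$ and $\mu$ as in Theorem \ref{main}. Let $H$ be the least set which includes $\kappa$ and contains each of its own subsets of size at most $\aleph_1$. It is obtained from $\kappa$ in $\omega_2$ steps, is transitive, and has size $\mu$. Fix a sufficiently large regular $\theta$ and a well--order $<^*$ of $H(\theta)$, and let $\fA=\langle H(\theta),\in,<^*,\kappa\rangle$, with $\kappa$ as a constant.

\subsection{Models and symmetric systems}

A \emph{model} is a set $N=N^*\cap H$, where $N^*\elsub\fA$ is countable. Whenever $N^*$ is given, $N$ denotes $N^*\cap H$. Countable members of a model are subsets of it. If $N$ and $N'$ are $\in$--isomorphic models, the isomorphism is unique and is denoted by $\Psi_{N,N'}$. It fixes all countable ordinals in $N$, and sends each countable $x\in N$ to the pointwise image of $x$.

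\begin{fact}\label{tree}
If $N$ and $N'$ are models of the same height and $\xi\in N\cap N'\cap\omega_2$, then $N\cap\xi=N'\cap\xi$.
\end{fact}

\begin{proof}
For $\xi>0$, both sets are the image of $\delta_N$ under the $<^*$--least surjection from $\omega_1$ onto $\xi$.
\end{proof}

\begin{fact}\label{twins}
Suppose $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$. For $i<\lambda^+$ let $N_i^*\elsub\fA$ be countable and let $x_i\in N_i^*$. Then there is $I\sub\lambda^+$ of size $\lambda^+$ such that $(N_i^*)_{i\in I}$ is a $\Delta$--system and, for all $i,j\in I$, there is an isomorphism from $N_i^*$ onto $N_j^*$ which is the identity on the root and sends $x_i$ to $x_j$.
\end{fact}

\begin{proof}
Apply the $\Delta$--system lemma, and add constants for $x_i$ and for the members of the root. The resulting structures have at most $2^{\aleph_0}\leq\lambda$ isomorphism types.
\end{proof}

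For $z\in H(\theta)$, identifying formulas with natural numbers, put
\[T(z)=\{(\varphi,a):a\in H,\ \fA\models\varphi(a,z)\}\sub H.\]
Let $\cM(z)$ be the set of countable $N$ with $\langle N,\in,T(z)\cap N\rangle\elsub\langle H,\in,T(z)\rangle$.

\begin{fact}\label{hull}
If $N\in\cM(z)$, then $N=N^*\cap H$ for some countable $N^*\elsub\fA$ with $z\in N^*$.
\end{fact}

\begin{proof}
Let $N^*$ be the Skolem hull of $N\cup\{z\}$. A member of $H$ definable in $\fA$ from $z$ and some $a\in N$ is definable from $a$ in $\langle H,\in,T(z)\rangle$, and so is in $N$.
\end{proof}

\begin{definition}[\cite{AM1}]
Let $T=T(z)$. A finite, possibly empty, set $\cN$ is a \emph{$T$--symmetric system} if the following hold.
\begin{itemize}
\item[(S1)] $\cN\sub\cM(z)$.
\item[(S2)] If $N,N'\in\cN$ have the same height, then $\Psi_{N,N'}$ exists, preserves the predicate $T$ in both directions, and is the identity on $N\cap N'$.
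\item[(S3)] If $M\in\cN$ and $\delta_M<\gamma\in\hgt(\cN)$, then $M$ belongs to some member of $\cN$ of height $\gamma$.
\item[(S4)] If $M,N,N'\in\cN$, $M\in N$ and $\delta_N=\delta_{N'}$, then $\Psi_{N,N'}(M)\in\cN$.
\end{itemize}
\end{definition}

\begin{fact}\label{between}
Let $\cN$ be $T$--symmetric, let $M\in N$ both be in $\cN$, and let $\gamma\in\hgt(\cN)\cap(\delta_M,\delta_N)$. Then there is $K\in\cN$ of height $\gamma$ with $M\in K\in N$.
\end{fact}

\begin{proof}
By (S3) there are $K',N'\in\cN$, of heights $\gamma$ and $\delta_N$, with $M\in K'\in N'$. Since $\Psi_{N',N}$ fixes $M$, we can take $K=\Psi_{N',N}(K')$.
\end{proof}

The next lemma is from \cite{AM1}. We include the proof because our underlying set $H$ is different.

\begin{lemma}\label{amalg}
Let $\cN$ and $\mathcal R$ be $T$--symmetric, let $N\in\cN$, and suppose $\cN\cap N\sub\mathcal R\sub N$. Then
\[\cW=\cN\cup\{\Psi_{N,N'}(M):M\in\mathcal R,\ N'\in\cN,\ \delta_{N'}=\delta_N\}\]
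is $T$--symmetric, and $\hgt(\cW)\cap\delta_N=\hgt(\mathcal R)$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_N$, and let $A$, $B$ range over the members of $\cN$ of height $\delta$. Put $\mathcal R_A=\{\Psi_{N,A}(M):M\in\mathcal R\}$. By (S1) and (S2), each $\mathcal R_A$ is a $T$--symmetric system with the same heights as $\mathcal R$. By (S3) and (S4), every member of $\cN$ of height below $\delta$ is in some $\mathcal R_A$. This gives the last assertion, and (S1) for $\cW$. If $K\in\mathcal R_B\cap A$, then $K=\Psi_{B,A}(K)\in\mathcal R_A$. Hence
\[\cW\cap A=\mathcal R_A.\tag{$*$}\]

For (S2), let $K\in\mathcal R_A$ and $L\in\mathcal R_B$ have the same height, and let $L_1=\Psi_{B,A}(L)\in\mathcal R_A$. The required isomorphism is $\Psi_{A,B}\circ\Psi_{K,L_1}$. Any $x\in K\cap L$ is in $A\cap B$, hence in $L_1$, and so is fixed by both maps.

For (S3), let $K\in\mathcal R_A$. If $\gamma<\delta$, use (S3) in $\mathcal R_A$. If $\gamma=\delta$, use $A$. If $\gamma>\delta$, use a member of $\cN$ of height $\gamma$ containing $A$.

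For (S4), let $K,L,L'\in\cW$ with $K\in L$ and $\delta_L=\delta_{L'}$. If $\delta_L\leq\delta$, the conclusion follows from $(*)$ and the factorization just given. If $\delta_K\geq\delta$, all three models are in $\cN$. So suppose $K\in\mathcal R_A$ and $\delta_L>\delta$. Choose $L_1\in\cN$ of height $\delta_L$ with $A\in L_1$, and put $B=\Psi_{L_1,L}(A)$. As $K\in L\cap L_1$, we have $K\in B\in L$, and $K\in\mathcal R_B$ by $(*)$. With $B'=\Psi_{L,L'}(B)\in\cN$ we get $\Psi_{L,L'}(K)=\Psi_{B,B'}(K)\in\mathcal R_{B'}$.
\end{proof}

\subsection{The sequence $\langle\cP_\alpha:\alpha\leq\omega_2\rangle$}

We define posets $\cP_\alpha\sub H$ by recursion. Along with them we define, for $\alpha<\omega_2$, a predicate $T_\alpha$, a set $\cM_\alpha$ of models, and $\cP_\alpha$--names $\dot U_\alpha$ and $\dot Q_\alpha$. The name $\dot Q_\alpha$ can be any name for a c.c.c.\ poset with underlying set $\kappa$. We will make a specific choice just before Lemma \ref{continuum}.

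Suppose all these objects are defined below $\alpha\leq\omega_2$. A condition in $\cP_\alpha$ is a triple $p=(f_p,\Delta_p,R_p)$ satisfying (C1)--(C5) below.

\begin{itemize}
\item[(C1)] $f_p$ is a finite partial function from $\alpha$ to $\kappa$.

\item[(C2)] $\Delta_p$ is a set of pairs $(N,\xi)$, where $N$ is a model and $\xi\in N\cap\alpha$, and only finitely many $N$ occur. If $(N,\xi)\in\Delta_p$ and $\zeta\in N\cap\xi$, then $(N,\zeta)\in\Delta_p$. For each $\xi<\alpha$, the set
\[\Delta_p^\xi=\{N:(N,\xi)\in\Delta_p\}\]
is a $T_\xi$--symmetric system.

\item[(C3)] $R_p$ is a finite set of tuples $(\xi,\eta,\delta,\dot X)$, where $\xi<\alpha$, $\eta<\delta<\omega_1$, and $\dot X\in H$ is a $\cP_\xi$--name for an open subset of $\delta$. We call such a tuple a \emph{promise}, with \emph{stage} $\xi$ and \emph{top} $\delta$.

\item[(C4)] For each $\beta<\alpha$, $p|_\beta\in\cP_\beta$. Here $p|_\beta$ consists of $f_p\restriction\beta$, the set $\Delta_p|_\beta=\{(N,\xi)\in\Delta_p:\xi<\beta\}$, and the promises in $R_p$ with stage below $\beta$.

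\item[(C5)] Whenever $(\xi,\eta,\delta,\dot X)\in R_p$ and $N\in\Delta_p^\xi$,
\begin{itemize}
\item[(a)] if $\eta<\delta_N<\delta$, then $p|_\xi\Vdash_{\cP_\xi}\delta_N\in\dot X$;
\item[(b)] if $\delta_N=\delta$, then $p|_\xi\Vdash_{\cP_\xi}\dot X\in\dot U_\xi(N)$.
\end{itemize}
\end{itemize}

We let $q\leq p$ if $\dom(f_p)\sub\dom(f_q)$, $\Delta_p\sub\Delta_q$, $R_p\sub R_q$, and $q|_\xi$ forces $f_q(\xi)\leq_{\dot Q_\xi}f_p(\xi)$ for every $\xi\in\dom(f_p)$.

A model $N$ is \emph{active below $\alpha$} in $p$ if $(N,\xi)\in\Delta_p$ for all $\xi\in N\cap\alpha$. Put
\[z_\alpha=\big(\langle\cP_\beta:\beta\leq\alpha\rangle,\ \langle T_\beta,\dot U_\beta,\dot Q_\beta:\beta<\alpha\rangle\big),\]
and, if $\alpha<\omega_2$, let $T_\alpha=T(z_\alpha)$ and $\cM_\alpha=\cM(z_\alpha)$. By Fact \ref{hull}, $\alpha$ belongs to every member of $\cM_\alpha$. Note also that if $N^*\elsub\fA$ is countable, $z_\alpha\in N^*$ and $\beta\in N\cap\alpha$, then $z_\beta,T_\beta\in N^*$, and therefore $N\in\cM_\beta$.

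\subsubsection{The filters}

It remains to define $\dot U_\alpha$. Let $G_\alpha$ be $\cP_\alpha$--generic and work in $V[G_\alpha]$. For $N\in\cM_\alpha$ and $y\in N$, let $S_\alpha(N,y)$ be the set of all $\delta_M$ such that
\begin{itemize}
\item $M\in\cM_\alpha\cap N$ and $y\in M$, and
\item $M$ is active below $\alpha$ in some member of $G_\alpha$.
\end{itemize}
Call $X\sub\delta_N$ \emph{$N$--large} if it meets $S_\alpha(N,y)$ for every $y\in N$, and let $\mathcal L_\alpha(N)$ be the family of $N$--large open subsets of $\delta_N$. Let $U_\alpha(N)$ be maximal among the subfamilies of $\mathcal L_\alpha(N)$ closed under binary intersections. We make this choice so that $U_\alpha(N)$ \emph{depends only on the family $\mathcal L_\alpha(N)$}. Let $\dot U_\alpha$ be a name for the function $U_\alpha$.

By maximality we have the following.

\begin{fact}\label{maximal}
In $V[G_\alpha]$, suppose $\delta_N$ is $N$--large. Then $\delta_N\in U_\alpha(N)$, and for every open $O\sub\delta_N$ not in $U_\alpha(N)$ there are $X\in U_\alpha(N)$ and $y\in N$ with $X\cap O\cap S_\alpha(N,y)=\emptyset$.
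\end{fact}

This completes the recursion, and we let $\cP=\cP_{\omega_2}$. The only member of $\cP_0$ is $\mathbf 1=(\emptyset,\emptyset,\emptyset)$, the posets increase with $\alpha$, and $\cP=\bigcup_{\alpha<\omega_2}\cP_\alpha$.

\section{Proving Theorem \ref{main}: The verification}\label{verification}

We will repeatedly have to check that a triple $t$ satisfying (C1)--(C3) is a condition extending some given condition $p$. This is always done by induction on the stages. Once we know that $t|_\xi\leq p|_\xi$, the instances of (C5) at stage $\xi$ already present in $p$ hold for $t$. So only the new instances need attention.

We first show that models of the same height use the same filter.

\begin{lemma}\label{invariance}
Let $\alpha<\omega_2$. Suppose $\{N,N'\}$ is $T_\alpha$--symmetric, $\delta_N=\delta_{N'}$, and both models are active below $\alpha$ in $p\in\cP_\alpha$. Then $p$ forces $\dot U_\alpha(N)=\dot U_\alpha(N')$.
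\end{lemma}

\begin{proof}
Let $\Psi=\Psi_{N,N'}$. By Fact \ref{tree}, $N\cap(\alpha+1)=N'\cap(\alpha+1)$, so $\Psi$ is the identity on this set. Suppose $M\in\cM_\alpha\cap N$ is active below $\alpha$ in some $q\leq p$. Then $\Psi(M)\in\cM_\alpha\cap N'$, $\delta_{\Psi(M)}=\delta_M$, and $\Psi(M)\cap\alpha=M\cap\alpha$. For $\xi\in M\cap\alpha$ the models $M$, $N$, $N'$ are in $\Delta_q^\xi$, and hence so is $\Psi(M)$. Thus $\Psi(M)$ is active below $\alpha$ in $q$.

The same applies to $\Psi^{-1}$. So $p$ forces $S_\alpha(N,y)=S_\alpha(N',\Psi(y))$ for all $y\in N$, and therefore $\mathcal L_\alpha(N)=\mathcal L_\alpha(N')$.
\end{proof}

The following criterion for compatibility will serve both for the chain condition and for properness.

\begin{lemma}\label{glue}
Let $\beta\leq\alpha\leq\omega_2$, let $p_0,p_1\in\cP_\alpha$, and let $s\in\cP_\beta$ extend $p_0|_\beta$ and $p_1|_\beta$. Let $\Gamma\supseteq\Delta_{p_0}\cup\Delta_{p_1}$ be as in \textup{(C2)}, with $\Gamma|_\beta\sub\Delta_s$. Suppose that for all $\xi\in[\beta,\alpha)$:
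\begin{itemize}
\item[(i)] if $\xi\in\dom(f_{p_0})\cap\dom(f_{p_1})$, then $\xi=\beta$ and there is $\nu<\kappa$ which $s$ forces to extend $f_{p_0}(\beta)$ and $f_{p_1}(\beta)$;
\item[(ii)] if $i<2$, $(\xi,\eta,\delta,\dot X)\in R_{p_i}$, and $\gamma\in\hgt(\Gamma^\xi)\setminus\hgt(\Delta_{p_i}^\xi)$ lies in $(\eta,\delta]$, then $\xi=\beta$, $\gamma<\delta$, and $s$ forces $\gamma\in\dot X$.
\end{itemize}
Then $p_0$ and $p_1$ have a common extension $t\in\cP_\alpha$ with $t|_\beta=s$.
\end{lemma}

\begin{proof}
Let $\Delta_t=\Delta_s\cup\Gamma$ and $R_t=R_s\cup R_{p_0}\cup R_{p_1}$. Let $f_t$ agree with $f_s$ below $\beta$ and with $f_{p_0}\cup f_{p_1}$ from $\beta$ on, except that $f_t(\beta)=\nu$ in the situation of (i). Then $t|_\beta=s$ and $\Delta_t^\xi=\Gamma^\xi$ for $\xi\geq\beta$, so (C1)--(C3) hold.

Suppose $\xi\in[\beta,\alpha)$ and $t|_\xi$ is a condition extending $p_0|_\xi$ and $p_1|_\xi$. Consider a promise $(\xi,\eta,\delta,\dot X)\in R_{p_i}$ and a model $N\in\Gamma^\xi$ with $\eta<\delta_N\leq\delta$. If $\delta_N\notin\hgt(\Delta_{p_i}^\xi)$, then (C5) holds by (ii). Otherwise choose $N'\in\Delta_{p_i}^\xi$ of height $\delta_N$. Clause (a) for $N$ is the same as for $N'$, and clause (b) for $N$ follows from clause (b) for $N'$ by Lemma \ref{invariance} applied to $t|_\xi$.
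\end{proof}

Taking $p_1=\mathbf 1$ and $\Gamma=\Delta_{p_0}$, we see that $p_0$ is compatible with every extension of $p_0|_\beta$ in $\cP_\beta$. Since restriction preserves the order, this gives:

\begin{corollary}\label{complete}
If $\beta\leq\alpha\leq\omega_2$, then $\cP_\beta$ is a complete suborder of $\cP_\alpha$.
\end{corollary}

For a $\cP$--generic $G$ we write $G_\beta=G\cap\cP_\beta$. Clauses (C2)--(C5) put no constraint on $f_p(\beta)$ for $p\in\cP_{\beta+1}$. So, by the usual density argument, the values $f_p(\beta)$, for $p\in G$, generate a $Q_\beta$--generic filter over $V[G_\beta]$.

\begin{lemma}\label{cc}
For every $\alpha\leq\omega_2$, $\cP_\alpha$ has the $\aleph_2$--chain condition.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Given $p_i\in\cP_\alpha$ for $i<\omega_2$, choose countable $N_i^*\elsub\fA$ containing $p_i$ and $z_\alpha$. By $\CH$, Fact \ref{twins} applies with $\lambda=\aleph_1$ and $x_i=p_i$. Let $I$ be the set it gives, and let $Z$ be the root.

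Fix distinct $i,j\in I$, and let $\Gamma=\Delta_{p_i}\cup\Delta_{p_j}$ and $\xi<\alpha$. All stages occurring in $p_i$ are in $N_i$, and likewise for $j$. So if $\xi\notin Z$, then $\xi$ occurs as a stage in at most one of the two conditions. If $\xi\in Z$, then $T_\xi\in Z$, so $\{N_i,N_j\}$ is $T_\xi$--symmetric, and $\Psi_{N_i,N_j}$ sends $\Delta_{p_i}^\xi$ to $\Delta_{p_j}^\xi$. In particular these two systems have the same heights. By Lemma \ref{amalg}, $\Gamma^\xi\cup\{N_i,N_j\}$ is $T_\xi$--symmetric, and hence so is $\Gamma^\xi$. It follows that $\Gamma$ is as in (C2), and that hypothesis (ii) of Lemma \ref{glue} holds vacuously at every stage.

The set $d=\dom(f_{p_i})\cap\dom(f_{p_j})=\dom(f_{p_i})\cap Z$ does not depend on $i$ and $j$. If $d=\emptyset$, apply Lemma \ref{glue} with $\beta=0$. Otherwise let $\beta=\max(d)$. Since $\cP_\beta$ has the $\aleph_2$--c.c., there is a generic $G_\beta$ for which $\{i\in I:p_i|_\beta\in G_\beta\}$ is unbounded in $\omega_2^V$, and thus uncountable in $V[G_\beta]$. As $Q_\beta$ is c.c.c., this set contains distinct $i$, $j$ such that $f_{p_i}(\beta)$ and $f_{p_j}(\beta)$ have a common extension $\nu$. Choose $s\in G_\beta$ forcing this and extending $p_i|_\beta$ and $p_j|_\beta$. By Lemma \ref{glue}, $p_i$ and $p_j$ are compatible.
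\end{proof}

In particular, all nice $\cP_\alpha$--names for subsets of $\omega_1^V$ are in $H$. The next two lemmas give properness.

\begin{lemma}\label{top}
Let $\alpha\leq\omega_2$, $p\in\cP_\alpha$, and let $N^*\elsub\fA$ be countable with $p,z_\alpha\in N^*$. Then $N$ is active below $\alpha$ in some extension of $p$.
\end{lemma}

\begin{proof}
Add $\{N\}\times(N\cap\alpha)$ to $\Delta_p$. For $\xi\in N\cap\alpha$ we have $N\in\cM_\xi$ and $\Delta_p^\xi\sub N$, so (C2) holds. There are no new instances of (C5), as all tops of promises in $R_p$ are below $\delta_N$.
\end{proof}

\begin{lemma}\label{generic}
Let $\alpha\leq\omega_2$, and let $N^*\elsub\fA$ be countable with $z_\alpha\in N^*$. If $N$ is active below $\alpha$ in $p\in\cP_\alpha$, then $p$ is $(N^*,\cP_\alpha)$--generic.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let $D\in N^*$ be dense and open in $\cP_\alpha$, and let $q\leq p$ be in $D$. We must find $r\in D\cap N^*$ compatible with $q$. Let $\delta=\delta_N$ and
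\[\Delta_*=\{(M,\xi)\in\Delta_q:M\in N\}.\]
For a model $M\in N$, the set $\{\xi:(M,\xi)\in\Delta_q\}$ is either $M\cap\omega_2$ or $M\cap\zeta$ for some $\zeta\in M$. Hence $\Delta_*\in N$.

If $\alpha$ is a successor, let $\alpha=\beta+1$. In this case we may assume $\beta\in\dom(f_q)$. If $\alpha$ is a limit, choose $\beta\in N\cap\alpha$ strictly above every $\xi\in N$ which is in $\dom(f_q)$ or is the stage of a promise in $R_q$.

Let $G$ be $\cP_\beta$--generic with $q|_\beta\in G$. By the induction hypothesis and Lemma \ref{top}, $\cP_\beta$ is proper and $N^*[G]\cap V=N^*$. The set
\[D_*=\{r\in D:r|_\beta\in G,\ \Delta_*\sub\Delta_r\}\]
contains $q$ and belongs to $N^*[G]\elsub H(\theta)^{V[G]}$. We now choose $r\in D_*\cap N^*$ and $s\in G$.

\smallskip
\emph{The limit case.} By elementarity there is $r\in D_*\cap N^*[G]$, and then $r\in N^*$. Let $s\in G$ extend $q|_\beta$ and $r|_\beta$.

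\smallskip
\emph{The successor case.} For $\eta<\omega_1$ let $D_\eta$ consist of those $r\in D_*$ such that $\beta\in\dom(f_r)$ and every member of $\hgt(\Delta_r^\beta)\setminus\hgt(\Delta_*^\beta)$ is above $\eta$. Since $N\in\Delta_q^\beta$, (S3) and (S4) give $\hgt(\Delta_q^\beta)\cap\delta=\hgt(\Delta_*^\beta)$. So $q\in D_\eta$ for all $\eta<\delta$.

As $Q_\beta$ is c.c.c., a maximal pairwise incompatible subset of $\{f_r(\beta):r\in D_\eta\}$ is countable. Thus there is a countable $Y_\eta\sub D_\eta$ such that for every $r'\in D_\eta$ there is $r\in Y_\eta$ with $f_r(\beta)$ and $f_{r'}(\beta)$ compatible. Take the sequence $(Y_\eta)_{\eta<\omega_1}$ in $N^*[G]$. Let $E\in N^*[G]$ be the club of limit ordinals $\gamma<\omega_1$ such that $\hgt(\Delta_r^\beta)\sub\gamma$ whenever $\eta<\gamma$ and $r\in Y_\eta$.

\begin{claim}\label{interval}
There are $\eta<\gamma\leq\delta$, with $\gamma\in E$, such that for every $(\beta,\eta',\delta',\dot X)\in R_q$ the interval $(\eta,\gamma)$ is either disjoint from $(\eta',\delta']$ or included in $\dot X_G$.
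\end{claim}

\begin{proof}
If $\eta'<\delta<\delta'$, then by (C5)(a) the open set $\dot X_G$ contains $\delta$, and so includes a tail of $\delta$. If $\delta'<\delta$ or $\eta'\geq\delta$, then $(\eta',\delta']$ misses a tail of $\delta$. Hence there is $\eta_0<\delta$ such that every subinterval of $(\eta_0,\delta)$ is as required for all promises with $\delta'\neq\delta$. If no promise in $R_q$ has stage $\beta$ and top $\delta$, take $\eta=\eta_0$ and $\gamma=\delta$.

Otherwise, let $X$ be the intersection of the sets $\dot X_G$ coming from such promises. By (C5)(b), $X\in U_\beta(N)$, so $X$ is open and $N$--large. By Lemma \ref{cc}, $E$ has a name $\dot E\in N$. Choose
\[\gamma\in X\cap S_\beta(N,(\dot E,\eta_0)).\]
Then $\gamma=\delta_M$ for some $M\in\cM_\beta$ which contains $\dot E$ and $\eta_0$ and is active below $\beta$ in a member of $G$. By Fact \ref{hull}, $M=M^*\cap H$ for a countable $M^*\elsub\fA$ containing $z_\beta$. The induction hypothesis gives $M^*[G]\cap\omega_1=\gamma$. Since $E\in M^*[G]$, we get $\gamma\in E$. Finally, as $X$ is open, there is $\eta\in[\eta_0,\gamma)$ with $(\eta,\gamma)\sub X$.
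\end{proof}

Fix such $\eta$ and $\gamma$. Since $q\in D_\eta$, there is $r\in Y_\eta$ such that $f_r(\beta)$ and $f_q(\beta)$ have a common extension $\nu$. The set $Y_\eta$ is a countable member of $N^*[G]$, so $r\in N^*$. The finite set $F=\hgt(\Delta_r^\beta)\setminus\hgt(\Delta_q^\beta)$ is included in $(\eta,\gamma)$. By Claim \ref{interval} we can therefore choose $s\in G$, extending $q|_\beta$ and $r|_\beta$, which forces that
\begin{itemize}
\item $\nu$ extends $f_r(\beta)$ and $f_q(\beta)$, and
\item $F\cap(\eta',\delta']\sub\dot X$ for every $(\beta,\eta',\delta',\dot X)\in R_q$.
\end{itemize}

\smallskip
\emph{The amalgamation.} We return to $V$ and treat both cases together. Let
\[\Gamma=\Delta_q\cup\{(\Psi_{N,N'}(M),\xi):(M,\xi)\in\Delta_r,\ N'\in\Delta_q^\xi,\ \delta_{N'}=\delta\}.\]
Every stage $\xi$ occurring in $r$ is in $N\cap\alpha$, and so $N\in\Delta_q^\xi$. Hence $\Gamma$ is well defined and includes $\Delta_r$. We check the hypotheses of Lemma \ref{glue} for $q$, $r$, $s$ and $\Gamma$.

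Suppose $M$, $\xi$, $N'$ are as in the definition of $\Gamma$. By Fact \ref{tree}, $N\cap(\xi+1)=N'\cap(\xi+1)$, so $\Psi_{N,N'}(M)\cap\xi=M\cap\xi$. For $\zeta$ in this set we have $(M,\zeta)\in\Delta_r$ and $N'\in\Delta_q^\zeta$, and thus $(\Psi_{N,N'}(M),\zeta)\in\Gamma$. If $\xi\notin N$, then $\Gamma^\xi=\Delta_q^\xi$. If $\xi\in N\cap\alpha$, then $\Delta_q^\xi\cap N\sub\Delta_r^\xi\sub N$, so by Lemma \ref{amalg} the system $\Gamma^\xi$ is $T_\xi$--symmetric and
\[\hgt(\Gamma^\xi)\cap\delta=\hgt(\Delta_r^\xi).\tag{$**$}\]
This proves (C2). For $\xi<\beta$, the system $\Delta_s^\xi$ includes $\Delta_q^\xi\cup\Delta_r^\xi$, and so includes $\Gamma^\xi$ by (S4). Thus $\Gamma|_\beta\sub\Delta_s$.

Hypothesis (i) holds by the choice of $\beta$ and $s$, since $\dom(f_r)\sub N$. For promises of $r$, (ii) is vacuous by $(**)$, as their tops are below $\delta$. Consider a promise of $q$ with stage $\xi\geq\beta$. If $\xi\notin N$, then (ii) is vacuous because $\Gamma^\xi=\Delta_q^\xi$. If $\xi\in N$, then we are in the successor case and $\xi=\beta$. Here $\hgt(\Gamma^\beta)\setminus\hgt(\Delta_q^\beta)=F$, and (ii) holds by the choice of $s$. So $q$ and $r$ are compatible.
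\end{proof}

\begin{corollary}\label{proper}
Each $\cP_\alpha$ is proper and preserves all cofinalities.
\end{corollary}

We now specify the c.c.c.\ iterands. Let $Q_0$ be a copy on $\kappa$ of the poset adding $\kappa$ Cohen reals. If $\mu>\kappa$, use the same poset at every stage. Suppose $\mu=\kappa$ and $0<\alpha<\omega_2$. The preceding lemmas apply to $\cP_\alpha$, which has size at most $\kappa$, so $\cP_\alpha$ forces $\kappa^{\aleph_1}=\kappa$. In its extension, the usual finite support iteration gives a c.c.c.\ poset of size $\kappa$ forcing $\MA_{\aleph_1}$.\footnote{Iterate c.c.c.\ posets on $\omega_1$ for $\kappa\cdot\omega_2$ steps. Regularity of $\kappa$ is not needed.} Let $\dot Q_\alpha$ name a copy of it on $\kappa$.

\begin{lemma}\label{continuum}
$\cP$ forces $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\mu$.
\end{lemma}

\begin{proof}
The first iterand ensures $2^{\aleph_0}\geq\kappa$, and hence $2^{\aleph_1}\geq\kappa^{\aleph_1}\geq\mu$. Also $2^{\aleph_1}\leq\mu$, as $H$ contains all nice names for subsets of $\omega_1$.

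Suppose that $\dot x_i$, for $i<\kappa^+$, are names for subsets of $\omega$ which some $p$ forces to be distinct. Choose countable $N_i^*\elsub\fA$ containing $p$, $z_{\omega_2}$ and $\dot x_i$. Since $\kappa^{\aleph_0}=\kappa$, we may assume that $N_i\cap\kappa$ does not depend on $i$. By Fact \ref{twins}, after renumbering there is an isomorphism $\Psi:N_0^*\to N_1^*$ which is the identity on $N_0^*\cap N_1^*$ and sends $\dot x_0$ to $\dot x_1$. Let $a=N_0\cap\omega_2=N_1\cap\omega_2$ and
\[q=(f_p,\ \Delta_p\cup(\{N_0,N_1\}\times a),\ R_p).\]
For $\xi\in a$ the set $\{N_0,N_1\}$ is $T_\xi$--symmetric and $\Delta_p^\xi\sub N_0\cap N_1$. So, as in Lemma \ref{top}, $q$ is a condition extending $p$.

We show by induction on $\alpha\in a\cup\{\omega_2\}$ that $q|_\alpha$ forces:
\begin{itemize}
\item[$(1)_\alpha$] $\Psi$ maps $\dot G_\alpha\cap N_0$ onto $\dot G_\alpha\cap N_1$;
\item[$(2)_\alpha$] $\dot X$ and $\Psi(\dot X)$ have the same interpretation, for every $\cP_\alpha$--name $\dot X\in N_0^*$ for a subset of some $\delta<\delta_{N_0}$.
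\end{itemize}

By Lemma \ref{generic}, $q|_\alpha$ is generic for both $N_0^*$ and $N_1^*$. So, if $q|_\alpha\in G_\alpha$ and $\gamma<\delta$, then $\gamma\in\dot X_{G_\alpha}$ exactly when some member of $G_\alpha\cap N_0$ forces $\gamma\in\dot X$. The same holds for $\Psi(\dot X)$ and $N_1$. As $\Psi$ fixes $\gamma$ and $\cP_\alpha$ and preserves the forcing relation, $(1)_\alpha$ implies $(2)_\alpha$.

For $(1)_\alpha$, let $r\in\cP_\alpha\cap N_0$ and let $t\in\cP_\alpha$ extend $r$ and $q|_\alpha$. Put $t'=(f_t,\Delta_t,R_t\cup R_{\Psi(r)})$. Each new promise has the form $(\xi,\eta,\delta,\Psi(\dot X))$, where $(\xi,\eta,\delta,\dot X)\in R_r\sub R_t$ and $\xi\in a\cap\alpha$. By $(2)_\xi$ it satisfies (C5). Hence $t'$ is a condition extending $t$. Moreover $f_{\Psi(r)}=f_r$, since $\Psi$ is the identity on $N_0\cap\kappa$, and $\Delta_{\Psi(r)}\sub\Delta_t$ by (S4). So $t'\leq\Psi(r)$. By density, $q|_\alpha$ forces that $r\in\dot G_\alpha$ implies $\Psi(r)\in\dot G_\alpha$. The argument for $\Psi^{-1}$ is the same.

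By $(2)_{\omega_2}$, $q$ forces $\dot x_0=\dot x_1$, a contradiction.
\end{proof}

For the rest of the section let $G$ be $\cP$--generic. For $\alpha<\omega_2$ put
\[\cN_\alpha=\bigcup\{\Delta_p^\alpha:p\in G_{\alpha+1}\},\qquad C_\alpha=\hgt(\cN_\alpha).\]
By (C2), $\cN_{\alpha+1}\sub\cN_\alpha$, and so $C_{\alpha+1}\sub C_\alpha$.

\begin{lemma}\label{club}
Each $C_\alpha$ is a club of $\omega_1$. If $N\in\cN_\alpha$ and $X\in U_\alpha(N)$, then $C_\alpha\sub_{\delta_N}X$.
\end{lemma}

\begin{proof}
$C_\alpha$ is unbounded by Lemma \ref{top}. Suppose $p\in\cP_{\alpha+1}$ forces that $\delta<\omega_1$ is a limit point of $C_\alpha$, and $\delta\notin\hgt(\Delta_p^\alpha)$. Choose $\eta<\delta$ above $\hgt(\Delta_p^\alpha)\cap\delta$. Adding the promise $(\alpha,\eta,\delta,\check\emptyset)$ to $p$ gives a condition, and by (C5)(a) this condition forces $C_\alpha\cap(\eta,\delta)=\emptyset$. This contradiction shows that $C_\alpha$ is closed.

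Now let $N$ and $X$ be given, and let $\dot X\in H$ be a $\cP_\alpha$--name for an open subset of $\delta_N$ which is interpreted as $X$. Choose $p\in G_{\alpha+1}$ such that $N\in\Delta_p^\alpha$ and $p|_\alpha$ forces $\dot X\in\dot U_\alpha(N)$. To any $q\leq p$ in $\cP_{\alpha+1}$ we may add the promise $(\alpha,\eta,\delta_N,\dot X)$, where $\eta<\delta_N$ is above $\hgt(\Delta_q^\alpha)\cap\delta_N$. Indeed, (C5)(a) is vacuous and (C5)(b) follows from Lemma \ref{invariance}. So some member of $G$ contains a promise of this form, and then $C_\alpha\cap(\eta,\delta_N)\sub X$.
\end{proof}

\begin{lemma}\label{measuring}
Let $\alpha<\omega_2$ and $\delta\in\Lim(C_{\alpha+1})$. Then $C_{\alpha+1}$ measures at $\delta$ every closed subset of $\delta$ in $V[G_\alpha]$.
\end{lemma}

\begin{proof}
By Lemma \ref{club} there is $N\in\cN_{\alpha+1}\sub\cN_\alpha$ of height $\delta$. We first show that
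\[C_\alpha\sub_\delta S_\alpha(N,y)\quad\text{for every }y\in N.\tag{$\dagger$}\]
As $N\in\cM_{\alpha+1}$, we have $N=N^*\cap H$ for a countable $N^*\elsub\fA$ containing $z_{\alpha+1}$. By Lemma \ref{generic}, $G_{\alpha+1}$ contains an $(N^*,\cP_{\alpha+1})$--generic condition. The set of $p\in\cP_{\alpha+1}$ with $y\in\bigcup\Delta_p^\alpha$ belongs to $N^*$, and is dense by Lemma \ref{top}. So there is $M\in\cN_\alpha\cap N$ with $y\in M$.

Let $\gamma\in C_\alpha\cap(\delta_M,\delta)$. Fact \ref{between}, applied to $\Delta_p^\alpha$ for a strong enough $p\in G$, gives $K\in\Delta_p^\alpha$ of height $\gamma$ with $M\in K\in N$. Then $y\in K$, $K\in\cM_\alpha$, and $K$ is active below $\alpha$ in $p|_\alpha$. So $\gamma\in S_\alpha(N,y)$, which proves $(\dagger)$.

Since $C_\alpha$ is cofinal in $\delta$, $(\dagger)$ shows that $\delta$ is $N$--large. Let $c\in V[G_\alpha]$ be closed in $\delta$. If $\delta\setminus c\in U_\alpha(N)$, then $C_\alpha\sub_\delta\delta\setminus c$ by Lemma \ref{club}. Otherwise, Fact \ref{maximal} gives $X\in U_\alpha(N)$ and $y\in N$ with $X\cap S_\alpha(N,y)\sub c$. Then $C_\alpha\sub_\delta c$ by Lemma \ref{club} and $(\dagger)$. As $C_{\alpha+1}\sub C_\alpha$, we are done.
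\end{proof}

\begin{corollary}\label{final}
$\cP$ forces $\Meas_{\aleph_1}$. If $\mu=\kappa$, it also forces $\MA_{\aleph_1}$.
\end{corollary}

\begin{proof}
By Lemma \ref{cc}, every subset of $\omega_1$ in $V[G]$ lies in $V[G_\alpha]$ for some $\alpha$ with $0<\alpha<\omega_2$. An instance $(\mathcal C_\delta)_{\delta<\omega_1}$ of $\Meas_{\aleph_1}$ is coded by such a set, and then $C_{\alpha+1}$ measures it by Lemma \ref{measuring}.

For $\MA_{\aleph_1}$ it suffices to consider a c.c.c.\ poset of size at most $\aleph_1$ together with $\aleph_1$ many dense sets. Up to isomorphism these lie in some such $V[G_\alpha]$. The poset is c.c.c.\ in the $Q_\alpha$--generic extension of $V[G_\alpha]$ determined by $G$, since this is an inner model of $V[G]$ with the same $\omega_1$. That model satisfies $\MA_{\aleph_1}$, and so contains the required filter.
\end{proof}

Lemmas \ref{cc} and \ref{continuum} and Corollaries \ref{proper} and \ref{final} prove Theorem \ref{main}.

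\section{Proving Theorem \ref{zfc}: The upper bound}\label{bound}

We now work in $\ZFC$. Given clubs $C$ and $D$ of $\omega_1$, say that \emph{$D$ measures $C$} if $D$ measures $C\cap\gamma$ at $\gamma$ for every $\gamma\in\Lim(D)$. Equivalently, $D\sub_\gamma C$ for every $\gamma\in\Lim(C\cap D)$. In that case every club included in $D$ also measures $C$. Clearly $\Meas_\lambda$ implies that any $\lambda$ many clubs are measured by a single club.

\begin{definition}
A sequence $(C_\xi)_{\xi<\beta}$ of clubs of $\omega_1$ is \emph{sparse} if, for every $\xi<\beta$,
\begin{itemize}
\item[(a)] $C_\xi$ measures $C_\zeta$ for all $\zeta<\xi$, and
\item[(b)] for every $\gamma\in\Lim(C_\xi)$,
\[\ot\{\zeta<\xi:C_\xi\sub_\gamma C_\zeta\}<\min(C_\xi\setminus(\gamma+1)).\]
\end{itemize}
\end{definition}

\begin{lemma}\label{countable}
Suppose $(C_\xi)_{\xi<\beta}$ is sparse and $D$ is a club measuring every $C_\xi$. Then, for every $\delta\in\Lim(\Lim(D))$, the set
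\[A_\delta=\{\xi<\beta:D\sub_\delta C_\xi\}\]
is countable.
\end{lemma}

\begin{proof}
$A_\delta$ is the union, over $\eta<\delta$, of the sets
\[B_\eta=\{\xi<\beta:D\cap(\eta,\delta)\sub C_\xi\}.\]
Fix $\eta<\delta$ and choose $\gamma\in\Lim(D)\cap(\eta,\delta)$. Let $\xi\in B_\eta$. Then $\gamma\in\Lim(C_\xi)$, and $C_\xi$ meets $(\gamma,\delta)$. For $\zeta\in B_\eta\cap\xi$ we have $\gamma\in\Lim(C_\zeta\cap C_\xi)$, and so $C_\xi\sub_\gamma C_\zeta$ by (a). Now (b) gives
\[\ot(B_\eta\cap\xi)<\min(C_\xi\setminus(\gamma+1))<\delta.\]
This holds for every $\xi\in B_\eta$, so $\ot(B_\eta)\leq\delta$.
\end{proof}

\begin{lemma}\label{exists}
$\Meas_{\aleph_1}$ implies that there is a sparse sequence of length $\omega_2$.
\end{lemma}

\begin{proof}
It suffices to extend a sparse sequence $(C_\xi)_{\xi<\beta}$, where $\beta<\omega_2$, by one term. Let $D$ measure every $C_\xi$, let $E=\Lim(\Lim(D))$, and let $A_\delta$, for $\delta\in E$, be as in Lemma \ref{countable}. These sets are countable, so
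\[C_\beta=\{\epsilon\in E:\ot(A_\delta)<\epsilon\text{ for all }\delta\in E\cap\epsilon\}\]
is a club. It satisfies (a) because $C_\beta\sub D$. If $\gamma\in\Lim(C_\beta)$ and $C_\beta\sub_\gamma C_\zeta$ for some $\zeta<\beta$, then $\gamma\in\Lim(D\cap C_\zeta)$, and so $\zeta\in A_\gamma$. Since $\ot(A_\gamma)<\min(C_\beta\setminus(\gamma+1))$, (b) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Assume $\Meas_{\aleph_2}$. By Lemma \ref{exists} there is a sparse sequence $(C_\xi)_{\xi<\omega_2}$, and by assumption some club $D$ measures all its terms. Each $\xi<\omega_2$ belongs to $A_\delta$ for any $\delta\in\Lim(\Lim(D\cap C_\xi))$. By Lemma \ref{countable}, $\omega_2$ is then a union of $\aleph_1$ countable sets, which is impossible.

If $2^{\aleph_0}>\aleph_2$, then Strong Measuring implies $\Meas_{\aleph_2}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
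That (1) implies (2) follows from Theorem \ref{zfc} and K\"onig's theorem. Assume (2), and add $\mu$ Cohen subsets of $\omega_1$ with countable conditions. This preserves cofinalities and adds no $\omega$--sequences of ordinals. The extension satisfies $\CH$, $\kappa^{\aleph_0}=\kappa$ and $\kappa^{\aleph_1}=2^{\aleph_1}=\mu$. Forcing over it with the poset of Theorem \ref{main} yields (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. Asper\'o and M. Golshani, \emph{The proper forcing axiom for $\aleph_1$-sized posets, $\omega_1$-linked symmetrically proper forcing, and the size of the continuum}, arXiv:2209.01395.

\bibitem{AK} D. Asper\'o and J. Krueger, \emph{Parametrized Measuring and Club Guessing}, arXiv:1808.08596.

\bibitem{AM1} D. Asper\'o and M.A. Mota, \emph{Forcing consequences of PFA together with the continuum large}, Trans. Amer. Math. Soc. 367 (2015), 6103--6129.

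\bibitem{AM} D. Asper\'o and M.A. Mota, \emph{Measuring club-sequences with a large continuum}, arXiv:1203.1238. Journal version: \emph{Measuring club-sequences together with the continuum large}, J. Symb. Log. 82 (2017), 1066--1079.

\bibitem{Ret} D. Asper\'o and M.A. Mota, \emph{Retraction -- Measuring club-sequences together with the continuum large}, J. Symb. Log., published online 14 February 2022.

\bibitem{FNR} D. Asper\'o and M.A. Mota, \emph{Few new reals}, J. Math. Log. 24 (2024), 2350009.

\bibitem{EMM} T. Eisworth, D. Milovich and J.T. Moore, \emph{Iterated forcing and the Continuum Hypothesis}, in: Appalachian Set Theory 2006--2012, Cambridge University Press, 2013.

\bibitem{GS} M. Golshani and S. Shelah, \emph{The measuring principle and the continuum hypothesis}, arXiv:2207.08048.

\bibitem{K} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

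\bibitem{MRP} J.T. Moore, \emph{Set mapping reflection}, J. Math. Log. 5 (2005), 87--97.

\bibitem{T} S. Todor\v{c}evi\'c, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. 290 (1985), 711--723.

\end{thebibliography}

\end{document}
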